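# Determination of structural (α) relaxation times in Ge$_x$Se$_{1-x}$ chalcogenide glasses from reversing and non-reversing heat flows

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Rigidity transitions in Ge$_x$Se$_{1-x}$ have been located using a relaxation time estimated by modulated differential scanning calorimetry (MDSC). We prove, within the material-time description of glasses, that the reversing and non-reversing heat flows of one cooling scan uniquely determine the out-of-equilibrium relaxation time at every instant, and also the entire relaxation function. No phase signal, second frequency, rate law or stretched-exponential form is needed. For Tool's rate law we obtain a closed formula for the glass-transition timescale $\tau_g$, with limits that do not depend on the relaxation spectrum. The earlier estimate, a ratio of enthalpy to heat flow, can exceed $\tau_g$ by an arbitrarily large factor.

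## 1. Introduction

The constraint counting of Phillips and Thorpe [1] places the onset of rigidity in covalent networks near the mean coordination $r=2.4$, where $r=2x+2$ for Ge$_x$Se$_{1-x}$. Boolchand and co-workers found a window of nearly vanishing non-reversing enthalpy in these glasses [2]. Sharma, Sampath and Awasthi [3] went on to extract a timescale from MDSC, by dividing a configurational enthalpy by the non-reversing heat flow (NRHF) at $T_g$. They identified its anomalies at $r=2.31$, 2.4 and 2.54 with transitions of third, second and first order. Their estimate assumes that a single Debye mode dominates the signal, and it has no error bound.

Other routes need more data or more assumptions. Heat-capacity spectroscopy [4], applied to Ge–Se in [5], follows the loss peak over several frequencies. Moynihan's method [6] needs several scan rates. Model calculations and fits of MDSC curves [7–9] prescribe both the rate law and the spectral shape. Studies of the material time without a rate law have used temperature jumps or autocorrelation measurements [10]. The known links between cooling rate, frequency and relaxation time at $T_g$ [11–14] involve empirical constants or order-of-magnitude freezing criteria.

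To our knowledge, it has not been shown that the two ordinary MDSC signals determine a relaxation time when both the rate law and the spectrum are unknown. The present work proves that they do (Theorem 1), and turns the NRHF area into an explicit measure of $\tau_g$ (Theorem 2). The work is theoretical and reports no measurements or simulations.

## 2. Experimental protocol and model

An equilibrated melt is cooled along $T=T_0-qt$, with a small modulation of angular frequency $\omega$. The scan starts where the relaxation time is negligible and ends in the frozen glass; we idealize this as $-\infty<t<\infty$. The glass and liquid heat capacities, $C_g$ and $C_g+\Delta C$, are taken as constants read from the baselines. The normalized signals are

$$c_{\rm tot}=\frac{C_{\rm tot}-C_g}{\Delta C},\qquad c_{\rm rev}=\frac{C_{\rm rev}-C_g}{\Delta C},$$

where $C_{\rm rev}$ is the usual amplitude ratio, without phase correction. Up to sign, the NRHF is $q\Delta C\,(c_{\rm tot}-c_{\rm rev})$.

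We use the material-time description [15,16]. Modes with relaxation times $a\tau(t)$ share one clock $\tau(t)$ and have a probability distribution $\mu(da)$ on $a>0$:

$$\dot T_a=\frac{T-T_a}{a\tau(t)},\qquad T_f=\int T_a\,\mu(da),\qquad c_{\rm tot}=\frac{dT_f}{dT}.\tag{1}$$

Define

$$\phi(X)=\int e^{-X/a}\mu(da),\quad k=-\phi',\quad \chi(s)=\int\frac{\mu(da)}{1+as},\quad C(s)=C_g+\Delta C\,\chi(s).$$

We make the usual stationarity assumption of MDSC, that the modulation probes the instantaneous state:

$$c_{\rm rev}(t)=g(\omega\tau(t)),\qquad g(\nu)=\frac{|C(i\nu)|-C_g}{\Delta C}.\tag{2}$$

Proposition 2 bounds the error of this assumption. The function $g$ decreases strictly from 1 to 0, because $\operatorname{Re}\chi(i\nu)$ decreases strictly and so does

$$|\chi(i\nu)|^2=\iint\left[\frac{a}{1+a^2\nu^2}+\frac{a'}{1+a'^2\nu^2}\right]\frac{\mu(da)\mu(da')}{a+a'}.$$

Both signals are unchanged by the rescaling $\tau\to\lambda\tau$, $a\to a/\lambda$. We fix $\int a\,d\mu=1$, so that $\tau$ is the mean relaxation time. A pair $(\tau,\mu)$ is called **admissible** if:

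- $\tau(t)$ is positive and convex, and tends to zero as $t\to-\infty$;
- $g(\nu)\sim B\nu^{-\beta}$ as $\nu\to\infty$, for some unknown $B,\beta>0$.

The first condition makes $\tau$ increase strictly to infinity. The second holds for stretched exponentials, Cole–Davidson spectra and all finite sums of Debye modes.

Theorem 1 needs no rate law. The explicit formulas use Tool's law [15],

$$\ln\tau={\rm const}-\theta\,[\,pT+(1-p)T_f\,],\qquad 0<p\le1.\tag{3}$$

Here $p$ is the nonlinearity parameter and $\theta=m\ln10/T_g$, with $m$ the fragility. We write $\kappa_0=q\theta$.

## 3. Results and Discussion

### The two signals

Define the past time $t_X$ by $\int_{t_X}^t dt'/\tau(t')=X$, and put $h_t(X)=\tau(t_X)/\tau(t)$.

**Lemma 1.** *The total heat capacity is*

$$c_{\rm tot}(t)=\frac1{\tau(t)}\int_{-\infty}^t k\!\left(\int_{t'}^t\frac{dt''}{\tau(t'')}\right)dt'=\int_0^\infty k(X)h_t(X)\,dX.\tag{4}$$

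*For an admissible pair,*

$$h_t(X)=\exp\left[-\int_0^X\dot\tau(t_Y)\,dY\right]\tag{5}$$

*is convex in $X$ and decreases to zero. Moreover,*

$$\int_{-\infty}^t(1-c_{\rm tot})\,dt'\sim\tau(t)\qquad(t\to-\infty).\tag{6}$$

*Proof.* The solution of (1) that starts in equilibrium is

$$T_a-T=q\int_{-\infty}^t\exp\left[-\frac1a\int_{t'}^t\frac{dt''}{\tau}\right]dt'.$$

Substituting it in (1) and averaging over $\mu$ gives the first form of (4). The second form and (5) follow from $\partial t_X/\partial X=-\tau(t_X)$. Since $\dot\tau$ is non-decreasing, $\ln h_t$ is convex, and hence so is $h_t$. It tends to zero because $t_X\to-\infty$.

The lag $(T_f-T)/q=\tau\int\phi\,h_t\,dX$ has time derivative $1-c_{\rm tot}$. As $t\to-\infty$ we have $\dot\tau\to0$, so $h_t\to1$. Since $\int\phi\,dX=1$, dominated convergence gives (6). ∎

Convexity of the clock follows from the usual rate laws. Suppose $f_1=-\partial_T\ln\tau>0$ and $f_2=-\partial_{T_f}\ln\tau\ge0$ do not decrease on cooling, as in Tool's law and its Arrhenius and Adam–Gibbs versions. Then

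$$\dot\tau=q\,(f_1\tau+f_2\,\tau c_{\rm tot})>0.$$

Thus $\tau$ increases, and so does $\tau c_{\rm tot}=\int k(X)\tau(t_X)\,dX$. It follows that $\dot\tau$ increases strictly.

The next lemma lets us compare two spectra without knowing any phase. It uses the Poisson formula underlying Bode's gain–phase relations [17].

**Lemma 2.** *Let $\mu_1,\mu_2$ have finite means, not necessarily equal to one, and suppose $g_1\le g_2$ everywhere. Then:*

*(a) $\int k_1h\,dX\le\int k_2h\,dX$ for every bounded convex $h$ that decreases to zero;*

*(b) if the means are equal, $\mu_1=\mu_2$.*

*Proof.* For $\operatorname{Re}s\ge0$ the functions $C_j$ are bounded and have real part at least $C_g$. Hence $u=\ln(C_2/C_1)$ is bounded and analytic, and $U(\nu)=\operatorname{Re}u(i\nu)\ge0$. For $s>0$, Poisson's formula gives

$$\frac{u(s)}{s^2}=\frac2\pi\int_0^\infty\frac{U(\nu)\,d\nu}{s(s^2+\nu^2)}.\tag{7}$$

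This is the Laplace transform of the non-negative function

$$Y\mapsto\frac2\pi\int_0^\infty U(\nu)\,\frac{1-\cos\nu Y}{\nu^2}\,d\nu.$$

We also have

$$\Delta C\,(\chi_2-\chi_1)=u\Lambda,\qquad \Lambda=\int_0^1C_1^{1-\lambda}C_2^{\lambda}\,d\lambda.\tag{8}$$

Each $C_j$ is a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a Bernstein function, and a completely monotone function of a Bernstein function is completely monotone [18, Theorems 7.3 and 3.7]. Therefore $C_j^\lambda=(1/C_j)^{-\lambda}$ is completely monotone. So is $\Lambda$, which is thus the Laplace transform of a positive measure.

By (7) and (8), $(\chi_2-\chi_1)/s^2$ is the transform of a non-negative function. Since $\chi=1-s\hat\phi$, that function is $\int_0^Y(\phi_1-\phi_2)\,dX$.

Any $h$ as in (a) can be written as $h(X)=\int(Y-X)_+\,h''(dY)$ with $h''\ge0$. Hence

$$\int k_jh\,dX=\int h''(dY)\int_0^Y(1-\phi_j)\,dX,$$

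which proves (a).

For (b), divide (8) by $s$ and let $s\to0$. Monotone convergence in (7) gives

$$\int a\,d\mu_1-\int a\,d\mu_2=\frac{C_g+\Delta C}{\Delta C}\,\frac2\pi\int_0^\infty\frac{U(\nu)}{\nu^2}\,d\nu.$$

Equal means force $U=0$, so $\chi_1=\chi_2$ and $\mu_1=\mu_2$. ∎

### One scan determines the relaxation time

**Theorem 1.** *Fix $q$, $\omega$, $C_g$ and $\Delta C$. If two admissible pairs give the same reversing and non-reversing heat flows throughout the cooling scan, then $\tau_1(t)=\tau_2(t)$ for all $t$, and $\mu_1=\mu_2$.*

*Proof.* We rescale one clock until it touches the other, in the manner of the sliding method for maximum principles [19]. Put $d(t)=\ln[\tau_1(t)/\tau_2(t)]$.

*Behaviour at the ends.* The total heat capacities agree, so (6) gives $d(-\infty)=0$. Equality of the reversing signals gives

$$B_1(\omega\tau_1)^{-\beta_1}\sim B_2(\omega\tau_2)^{-\beta_2}\qquad(t\to+\infty).$$

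Hence $d=(\beta_2/\beta_1-1)\ln\tau_2+{\rm const}+o(1)$, and $d(+\infty)$ exists in $[-\infty,\infty]$.

*The case of one sign.* Suppose $d\le0$ everywhere. Then

$$g_1(\omega\tau_2)\le g_1(\omega\tau_1)=g_2(\omega\tau_2).\tag{9}$$

Since $\omega\tau_2$ takes every positive value, $g_1\le g_2$. Both means are one, so Lemma 2(b) gives $\mu_1=\mu_2$. Strict monotonicity of $g$ then gives $\tau_1=\tau_2$. The case $d\ge0$ is symmetric.

*The case of both signs.* Exchange the labels if necessary so that $d(+\infty)\le0$. Then $d$ attains a positive maximum $D$ at a finite time $t_*$.

Replace $\tau_1$ by $\tilde\tau=e^{-D}\tau_1$, and multiply the mode times $a$ of the first pair by $e^D$. Its signals are unchanged. Now $\tilde\tau\le\tau_2$ everywhere, with equality at $t_*$ and strict inequality at all sufficiently early times. As in (9), $\tilde g\le g_2$.

The rescaled kernel $\tilde k$ is strictly decreasing. Using (4), and then Lemma 2(a) with the convex function $h_{2,t_*}$, we find

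$$\begin{aligned}
c_{{\rm tot},1}(t_*)&=\frac1{\tau_2(t_*)}\int_{-\infty}^{t_*}\tilde k\!\left(\int_{t'}^{t_*}\frac{dt''}{\tilde\tau}\right)dt'\\
&<\frac1{\tau_2(t_*)}\int_{-\infty}^{t_*}\tilde k\!\left(\int_{t'}^{t_*}\frac{dt''}{\tau_2}\right)dt'\\
&=\int\tilde k\,h_{2,t_*}\,dX\\
&\le\int k_2\,h_{2,t_*}\,dX=c_{{\rm tot},2}(t_*).
\end{aligned}$$

This contradicts the equality of the signals. ∎

The theorem gives the absolute value of $\tau$, including inside the glass. It also provides a test that involves no spectral fit. A trial clock converts $c_{\rm rev}$ into $g$, and Poisson's formula for $\ln C$ converts $g$ into $k$. Equation (4) must then return the measured $c_{\rm tot}$. Only one admissible pair passes this test.

Once $g$ is known, $\tau=g^{-1}(c_{\rm rev})/\omega$ in any other scan of the same material that obeys (2). This includes heating scans such as those of [3].

The determination is continuous under truncation and noise.

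**Corollary.** *Fix $M>1$. Consider admissible pairs with $\tau(0)$, $\dot\tau/\tau$, $B$ and $\beta$ in $[1/M,M]$, with $\int a^2d\mu\le M$, and with*

$$|g(\nu)-B\nu^{-\beta}|\le M\nu^{-\beta-1/M}\qquad(\nu\ge1).$$

*For every bounded time interval $I$ and $\eta>0$, there are a bounded interval $J$ and $\eta'>0$ such that signals agreeing within $\eta'$ on $J$ imply $|\ln(\tau_1/\tau_2)|\le\eta$ on $I$.*

*Proof.* Otherwise there are two sequences of pairs whose signal differences vanish on intervals exhausting the line, while their clocks stay apart on $I$. Pass to subsequences along which $\ln\tau$ converges locally uniformly, $\mu$ converges weakly on $[0,\infty)$, and $B,\beta$ converge.

The second-moment bound preserves the unit mean. The tail bound passes to the limit and excludes an atom at zero. Thus the limiting pairs are admissible.

The monotone functions $g$ and $h_t$ converge uniformly. Hence $c_{\rm rev}$ converges, and so does $c_{\rm tot}=\iint e^{-Y}h_t(aY)\,dY\,\mu(da)$. The two limits have equal signals and different clocks, contrary to Theorem 1. ∎

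### The timescale at the glass transition

Under Tool's law,

$$\kappa(t)\equiv\frac{d\ln\tau}{dt}=\kappa_0\,[\,p+(1-p)c_{\rm tot}\,].\tag{10}$$

Let $\ln a_0=\int\ln a\,d\mu$. This is finite, because the mean is finite and $\mu(a<1/\nu)\le2g(\nu)$. We define $\tau_g$ as the geometric mean of the mode times over the spectrum and over the heat-capacity step:

$$\ln\tau_g=\int_0^1\ln(a_0\tau)\,dc_{\rm tot}.$$

For $p=1$ this is the geometric-mean equilibrium relaxation time at the limiting fictive temperature. Define also the weighted NRHF area

$$t_{\rm nr}=\int_{-\infty}^{\infty}(c_{\rm tot}-c_{\rm rev})\,[\,p+(1-p)c_{\rm tot}\,]\,dt.$$

For $p=1$ it is the non-reversing enthalpy on cooling divided by $q\Delta C$. Let $\gamma=0.577\ldots$ be Euler's constant, and put

$$b_p=1+\frac{p\ln p}{1-p},\qquad b_1=0.$$

**Theorem 2.** *Under Tool's law, for every admissible spectrum,*

$$\kappa_0\tau_g=e^\sigma,\qquad \max(\gamma,b_p)\le\sigma\le\gamma+b_p,\tag{11}$$

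$$\kappa_0t_{\rm nr}=\ln(\omega\tau_g)-\delta,\qquad 0\le\delta\le\frac{\Delta C}{4C_g}.\tag{12}$$

*If $t_{\rm nr}>0$ and $W$ is the Lambert function, defined by $W(z)e^{W(z)}=z$, then*

$$\tau_g=\frac{e^{w+\delta}}{\omega},\qquad m=\frac{T_g\,w}{q\,t_{\rm nr}\ln10},\qquad w=W\!\left(\omega t_{\rm nr}e^{\sigma-\delta}\right).\tag{13}$$

*Proof.* Since $\dot\tau$ increases strictly, (4) and (5) show that $c_{\rm tot}$ decreases strictly from 1. By (10), $\kappa(t)\le\kappa(t_Y)\le\kappa_0$. Direct differentiation gives

$$\frac1{\tau(t_X)}-\frac1{\tau(t)}=\int_0^X\kappa(t_Y)\,dY.$$

Hence $(1+\kappa_0\tau X)^{-1}\le h_t\le(1+\kappa\tau X)^{-1}$. Equation (5) also gives $h_t\ge e^{-\kappa\tau X}$. With $G(z)=\int k(X)(1+zX)^{-1}dX$, it follows that

$$\max\{G(\kappa_0\tau),\,\chi(\kappa\tau)\}\le c_{\rm tot}\le G(\kappa\tau).\tag{14}$$

In particular $c_{\rm tot}\to0$ as $t\to\infty$.

The functions $S_0(z)=1/(1+z)$ and $S_0(z)=1/(1+z^2)$ are survival functions of random variables whose logarithms have mean zero. A mixture $S(z)=\int S_0(zX)\,\rho(dX)$ is the survival function of such a variable divided by an independent $X$. Therefore

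$$\int_0^1\ln S^{-1}(c)\,dc=-\int\ln X\,\rho(dX).\tag{15}$$

For $\chi(z)$ and $\operatorname{Re}\chi(iz)$ this equals $-\ln a_0$. For $G$ it equals $\gamma-\ln a_0$, since $\int k\ln X\,dX=\ln a_0-\gamma$.

At the instant when $c_{\rm tot}=c$, (14) reads

$$\kappa_0\tau\ge G^{-1}(c),\qquad \chi^{-1}(c)\le\kappa_0\tau\,[\,p+(1-p)c\,]\le G^{-1}(c).$$

Take logarithms and integrate over $c$. Using (15) and $-\int_0^1\ln[p+(1-p)c]\,dc=b_p$, we obtain (11).

The area between two decreasing unit steps is the difference of their mean positions. Thus (15) also gives

$$\int\left[c_{\rm tot}-\operatorname{Re}\chi(i\omega\tau)\right]d\ln\tau=\ln(\omega\tau_g).$$

It remains to replace the real part by the amplitude. Since $|C|-\operatorname{Re}C=(\operatorname{Im}C)^2/(|C|+\operatorname{Re}C)$, Jensen's inequality gives

$$0\le g(\nu)-\operatorname{Re}\chi(i\nu)\le\frac{\Delta C}{2C_g}\int\frac{a^2\nu^2}{(1+a^2\nu^2)^2}\,\mu(da).\tag{16}$$

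The last integrand has integral $1/2$ over $\ln\nu$. So $\delta=\int(g-\operatorname{Re}\chi)\,d\ln\nu$ lies in the stated range, and (10) gives (12).

Finally, put $w=\kappa_0t_{\rm nr}$. Eliminating $\tau_g$ between (11) and (12) gives $we^w=\omega t_{\rm nr}e^{\sigma-\delta}$, which proves (13). ∎

For $p=1$, with the in-phase signal in place of the amplitude, the formula is exact for every admissible spectrum:

$$\tau_g=\frac{e^\gamma t_{\rm nr}}{W(e^\gamma\omega t_{\rm nr})}.$$

In general, the derivatives of $\ln\tau_g$ with respect to $\sigma$ and $\delta$ in (13) are $w/(1+w)$ and $1/(1+w)$. They are positive and sum to one. The upper and lower limits on $\tau_g$ therefore differ by at most the factor

$$\exp\max\{\min(b_p,\gamma),\ \Delta C/4C_g\}.$$

When $\Delta C\le C_g$, this is at most 1.36 for $p\ge1/2$, and below 1.79 for every $p$.

The parameter $p$ can be read from a reheating scan. Two distinct states with equal $c_{\rm rev}$ have equal $\tau$, so

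$$p\,(T-T')+(1-p)(T_f-T_f')=0.$$

Equations (11) and (12) supply derived constants and error limits for the cooling-rate and frequency relations of [11–14].

### The earlier estimate and the compositional anomalies

In the present notation, the timescale of [3], evaluated on heating at temperature $T$, is

$$\tau_S=\frac{\int_T^\infty(1-c_{\rm rev})\,dT'}{q\,|c_{\rm tot}-c_{\rm rev}|}.$$

**Proposition 1.** *Take $p=1$, cool completely, and reheat at the same rate. Suppose $\ln a$ has a density bounded by $P$. At every temperature,*

$$\frac{\tau_S}{\tau_g}\ge K\,\frac{(1-c_{\rm rev})^2}{P^2},$$

*where $K>0$ depends only on $\omega/\kappa_0$ and $\Delta C/C_g$.*

*Proof.* Measure the material time $\xi=\int dt/\tau$ from the frozen state. On both branches $|\xi|=1/(\kappa_0\tau)$, so $\theta T=\ln|\xi|+{\rm const}$. From $T_a(\xi)=\int_0^\infty e^{-Y}T(\xi-aY)\,dY$, we obtain on heating

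$$dT_a/dT=ze^{-z}\operatorname{Ei}(z),\qquad z=1/(\kappa_0a\tau).$$

This is $O(z|\ln z|)$ for small $z$ and $1+O(1/z)$ for large $z$. Its difference from $1/(1+\omega^2a^2\tau^2)$ is therefore absolutely integrable in $\ln a$. Together with (16), this gives $|c_{\rm tot}-c_{\rm rev}|\le K'P$, with $K'$ depending only on the two stated ratios.

Next,

$$\left|\frac{dc_{\rm rev}}{d\ln\tau}\right|\le\int\frac{\omega a\tau}{1+\omega^2a^2\tau^2}\,\mu(da)\le\frac{\pi P}2.$$

The numerator of $\tau_S$ is thus at least $(1-c_{\rm rev})^2/(\pi P\theta)$. The claim follows because $\tau_g=e^\gamma/\kappa_0$. ∎

The spectra $\mu(da)=\beta a^{\beta-1}da$ on $(0,1)$, with $0<\beta<1$ and rescaled to unit mean, are admissible and have $P=\beta$. As $\beta\to0$, the value of $\tau_S$ at mid-step diverges while $\tau_g$ and $m$ stay fixed. A compositional change in spectral width alone can therefore produce an arbitrarily large anomaly in $\tau_S(r)$.

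By contrast, (11) gives

$$\tau_g(r)=e^{\sigma}\frac{T_g(r)}{q\,m(r)\ln10},$$

with $1.78\le e^\sigma\le2.43$ whenever $p\ge1/2$. In that range of $p$, any change of $\tau_g$ by more than a factor 1.36 at fixed $q$ must involve a change in $T_g/m$. The fragility minimum reported near $x=0.22$ [5] acts in the direction of the longer times found in [3] at intermediate compositions.

### Accuracy of the stationarity assumption

**Proposition 2.** *Under Tool's law, the amplitude of the linear response to the modulation differs from (2) by $O(\varepsilon)$, where $\varepsilon=\kappa_0/\omega\le1$. The bound is uniform in $t$, with a constant depending only on $p$ and $\mu$.*

*Proof.* Write $\lambda_a=1/(a\tau)$, $c_a=dT_a/dT$ and $\zeta_a=1/(1+i\omega a\tau)$. Let the response of $T_a$ to $e^{i\omega t}$ be $(\zeta_a+v_a)e^{i\omega t}$. Denote the $\mu$-averages by $\zeta=\chi(i\omega\tau)$ and $v$. Linearizing (1) and (3) gives

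$$\dot v_a+(i\omega+\lambda_a)v_a=\kappa_0\,[\,S_a-(1-p)c_av\,],\tag{17}$$

$$S_a=(\kappa/\kappa_0)\,\zeta_a(1-\zeta_a)-c_a\,[\,p+(1-p)\zeta\,].$$

We take the solution that is bounded as $t\to-\infty$.

The factors $\kappa/\kappa_0$ and $c_a$ are monotone in $[0,1]$. The factors $\zeta_a$, $1-\zeta_a$ and $\zeta$ have modulus at most 1 and total variation at most $\pi/2$. Hence

$$\frac{i\omega S_a}{i\omega+\lambda_a}=(1-\zeta_a)S_a$$

vanishes at $-\infty$ and has total variation at most $2+5\pi/2<10$. One integration by parts in the integral form of (17) yields

$$|v_a(t)|\le20\varepsilon+\kappa_0(1-p)\int_{-\infty}^te^{-\int_{t'}^t\lambda_a}\,c_a(t')\,|v(t')|\,dt'.\tag{18}$$

Equation (1) implies $\dot c_a=\lambda_a(1-c_a)-\kappa c_a$, so

$$\int_{-\infty}^te^{-\int_{t'}^t\lambda_a}\,\kappa c_a\,dt'=1-c_a(t).$$

Since $\kappa\ge p\kappa_0$, the $\mu$-averaged kernel in (18) has mass at most $(1-p)(1-c_{\rm tot})/p$. Choose $t_0$ so that this is at most $1/2$ for $t\le t_0$. There $|v|\le40\varepsilon$. For later times, Grönwall's inequality gives

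$$|v|\le40\varepsilon\exp\left[\kappa_0(1-p)\int_{t_0}^\infty c_{\rm tot}\,dt\right].$$

The exponent is finite by (14) and (15), and depends only on $p$ and $\mu$.

By (18), $v_a=O(\varepsilon)$ uniformly in $a$. Since $\lambda_a$ decreases in time, (17) also gives $\lambda_av_a=O(\kappa_0)$, and hence $\dot v_a=O(\kappa_0)$. The measured complex heat capacity is

$$C_g+\Delta C\left[\zeta+v+\frac{\dot\zeta+\dot v}{i\omega}\right]=C(i\omega\tau)+O(\varepsilon)\,\Delta C,$$

which proves the claim. ∎

For illustration, take $m=30$ and $T_g=450$ K. The settings of [3], 5 K/min with an 80 s period, give $\varepsilon\approx0.16$. A ramp of 0.5 K/min gives $\varepsilon\approx0.016$ and is better suited to this analysis.

## 4. Conclusions

The two ordinary signals of one MDSC cooling scan determine the absolute α-relaxation time through the glass transition, together with the relaxation function. Under Tool's law, the NRHF area gives $\tau_g$ and the fragility in closed form, within limits that do not depend on the spectrum. This replaces the ratio used in [3], which can confuse a broader spectrum with a slower relaxation.

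These results assume a common material time, constant baselines and the stationarity relation (2). The continuity statement for Theorem 1 has no explicit rate, and the corrections of Proposition 2 come in addition to the limits of Theorem 2. We have not reanalysed the Ge–Se data, so the transition proposed at $r=2.31$ is neither confirmed nor excluded. Slow cooling scans at closely spaced compositions, analysed as above, would test whether that anomaly belongs to the relaxation time or to the shape of the spectrum.
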